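\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
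\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spa}{span}

\title{A Variational Principle for Block Operator Matrices without
Semiboundedness of the Diagonal Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The usual minimax principles for a selfadjoint block operator matrix require
one diagonal entry to be semibounded, and they reach only eigenvalues beyond
the spectrum of that entry. We prove a principle which is free of both
restrictions, and we determine its range exactly. It holds for closed
indefinite forms and gives sharp eigenvalue bounds when both diagonal entries
are unbounded. For the angular Dirac operator of the Kerr-Newman metric it
characterises the whole spectrum.
\end{abstract}

\section{Introduction}

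Below the essential spectrum, the eigenvalues of a selfadjoint operator are
minimax values of its Rayleigh functional over finite-dimensional spaces.
Operators of Dirac type are unbounded in both directions, and for them one uses
a block structure
\[
 \mT=\begin{pmatrix}T_{11}&T_{12}\\T_{12}^*&T_{22}\end{pmatrix}
 \qquad\text{in}\quad \mH=\mH_1\oplus\mH_2 .
\]
Suppose that $T_{22}\le c_2$. Winklmeier \cite[Theorem 3.6]{Win08} showed that
the eigenvalues between $c_2$ and the next point of the essential spectrum are
\begin{equation}\label{eq:old}
 \la_n=\min_{\substack{L\subseteq\mD(T_{12}^*)\\ \dim L=n+n_0}}\
 \max_{x\in L^\times}\ \sup_{y\in\mD(T_{12})^\times}\la_+(x,y).
\end{equation}
Here $L^\times=L\setminus\{0\}$, and $\la_+(x,y)$ is the maximum of the
Rayleigh functional on the plane spanned by $x\in\mH_1$ and $y\in\mH_2$. Her
hypotheses include that $\mT$ is off-diagonally dominant, that $T_{11}$ is
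bounded from below, that $T_{22}$ is bounded, that $T_{12}^*$ is surjective,
and that the index shift $n_0$, which is defined through a Schur complement, is
finite. Formula \eqref{eq:old} continues the work in \cite{LLT02,KLT04}.

A parallel development starts from Talman's principle for the Dirac operator
\cite{Tal86}. Abstract versions were proved in
\cite{GS99,GLS99,DES00,SST20,See22}. The most general operator version that we
know is due to Dolbeault, Esteban and S\'er\'e \cite{DES23}. Apart from a
splitting of the domain, they only assume that $T_{22}\le c_2$ and that some
minimax value exceeds $c_2$, so their theorem already covers the situation of
\eqref{eq:old}. They also construct selfadjoint extensions, which is not our
subject. A version for forms was stated by Morozov and M\"uller \cite{MM15}.
In \cite[Section 1]{DES23} it is observed that its proof appears to have a
closability problem, and it is left open whether the method of \cite{DES23} can
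avoid this problem without further assumptions.

All these results need the bound $T_{22}\le c_2$, and none of them reaches an
eigenvalue below $c_2$, since every test space contains the whole second
component of the domain. The triple variational principles of
\cite{EL02,LS16} apply in arbitrary gaps, but their test spaces are maximal
nonnegative subspaces and therefore depend on the operator itself.

Our main result (Theorem~\ref{thm:main}) removes both restrictions with test
spaces that depend only on the domain. Let $\ft$ be the form of $\mT$, with
domain $\mV=\mV_1\oplus\mV_2$. For every \emph{integer} $n$ put
\begin{equation}\label{eq:new}
 \mu_n=\inf_{\substack{L\subseteq\mV_1,\ Y\subseteq\mV_2\\ \dim L-\codim Y=n}}\
 \inf_{\substack{K:\mV_2\to\mV_1\\ \text{compact}}}\
 \sup_{(x,y)\in(L\times Y)^\times}
 \frac{\ft[(x+Ky,\,y)]}{\|x+Ky\|^2+\|y\|^2},
\end{equation}
where $L$ has finite dimension and $Y$ is closed and of finite codimension in
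$\mV_2$. Let $\gamma_2$ be the infimum of all $\la$ for which $T_{22}-\la$ is
nonpositive up to a form that is compact on $\mV_2$. Then
$\mu_n\to\gamma_2$ as $n\to-\infty$. Unless all $\mu_n$ coincide, they tend to
$\la_e=\inf(\ess(\mT)\cap(\gamma_2,\infty))$ as $n\to\infty$, and those in
$(\gamma_2,\la_e)$ are exactly the eigenvalues in this interval. The entries
need not be semibounded or invertible, and $\mV_2$ may be replaced by any closed
subspace of $\mV$. Always $\gamma_2\le c_2$, and $\gamma_2=-\infty$ is possible
even if $T_{22}$ is unbounded in both directions.

The levels $\mu_n$ continue the older ones below $c_2$
(Theorem~\ref{thm:old}), so \eqref{eq:old} is a special case. We also obtain a
dual max-min principle (Theorem~\ref{thm:dual}), the theorem of \cite{MM15}
under its original hypotheses, and the principle of \cite{GS99} without its
boundedness condition when the form domain splits (Corollary~\ref{cor:MM}).
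For off-diagonally dominant matrices with discrete spectrum,
Theorem~\ref{thm:bounds} describes and estimates all eigenvalues.

Three ideas are borrowed. Closed indefinite forms are due to McIntosh
\cite{McI70}. Compact perturbations of subspaces and their relative dimension
come from the theory of the relative Morse index, see Abbondandolo
\cite[Chapter 2]{Abb01}; in our setting, however, the reference space need not
be a compact perturbation of a spectral subspace. The extension of nonpositive
subspaces is classical in Krein space theory \cite{Bog74}.

Section~\ref{sec:forms} introduces the forms and the test spaces. The
variational principle and its consequences are proved in
Section~\ref{sec:var}. In Section~\ref{sec:app} we turn to the angular Dirac
operator and compare our bounds with those of \cite{Win08} and with numerical
values.

\section{Forms and test spaces associated with a block operator matrix}
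\label{sec:forms}

Let $\mH$ be a complex Hilbert space with norm $\|\cdot\|$ and scalar product
$(\cdot,\cdot)$, linear in the second argument. We write $\mL_\Delta(S)$ for
the spectral subspace of a selfadjoint operator $S$ and a set $\Delta$.
Dimensions are nonnegative integers or $\infty$, and $\inf\emptyset=\infty$.
Two conditions are in force throughout.
\begin{itemize}
\item[(F1)] $\mV$ is a dense subspace of $\mH$ and a Hilbert space with scalar
product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_\mV\ge\|\cdot\|$, and
$\ft$ is a bounded symmetric sesquilinear form on $\mV$.
\item[(F2)] For some $z=z_0\in\C$ the operator $G_z$ on $\mV$ defined by
\[
 \langle u,G_zv\rangle=\ft_z[u,v]:=\ft[u,v]-z(u,v)
\]
is boundedly invertible.
\end{itemize}
We abbreviate $\ft_z[u]=\ft_z[u,u]$. Let $\iota:\mV\to\mH$ be the embedding.
The operator $\mT$ associated with $\ft$ is defined by: $u\in\mD(\mT)$ and
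$\mT u=f$ if and only if $u\in\mV$ and $G_0u=\iota^*f$. The following facts are
essentially known \cite{McI70}.

\begin{proposition}\label{prop:form}
\begin{enumerate}
\item $\mT$ is selfadjoint, $\mD(\mT)$ is dense in $\mV$, and
$\ker G_z=\ker(\mT-z)$. The operator $G_z$ is Fredholm for $z\notin\ess(\mT)$.
For $z\in\rho(\mT)$ it is invertible and $(\mT-z)^{-1}=\iota G_z^{-1}\iota^*$.
\item Condition {\upshape(F2)} is preserved if one adds to $\ft$ a symmetric
form which is bounded on $\mH$ or compact on $\mV$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The equation $(\mT-z)u=f$ is equivalent to $G_zu=\iota^*f$. Hence the
kernels agree, $\iota G_{z_0}^{-1}\iota^*$ is the inverse of $\mT-z_0$, and its
adjoint is the inverse of $\mT-\bar z_0$. Since $\iota$ is injective,
$\mD(\mT)=G_{z_0}^{-1}\iota^*\mH$ is dense in $\mV$. Thus $\mT$ is selfadjoint.
With $X=(z-z_0)G_{z_0}^{-1}\iota^*$ we have
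\[
 G_z=G_{z_0}(1-X\iota),\qquad 1-\iota X=(\mT-z)(\mT-z_0)^{-1},
\]
and $1-X\iota$ is invertible, or Fredholm, if and only if $1-\iota X$ is.

(ii) If $W$ is bounded on $\mH$, then by the same argument $G_z+\iota^*W\iota$
is invertible for $|\operatorname{Im}z|>\|W\|$, because $1+(\mT-z)^{-1}W$ is.
If $C=C^*$ is compact on $\mV$, then $G_i+C$ is Fredholm of index zero. It is
injective since $\operatorname{Im}\langle u,(G_i+C)u\rangle=-\|u\|^2$.
\end{proof}

Let $\mH=\mH_1\oplus\mH_2$ with $\mH_j\neq\{0\}$ and orthogonal projections
$P_j$. Whenever we speak of the block structure, we assume in addition:
\begin{itemize}
\item[(F3)] $\mV=\mV_1\oplus\mV_2$, where $\mV_j=\mV\cap\mH_j$.
\end{itemize}
The spaces $\mV_j$ are closed in $\mV$, so the $P_j$ are bounded on $\mV$.

\begin{remark}\label{rem:scope}
(i) Every selfadjoint operator $\mT$ arises in this way. Take its usual form on
$\mV=\mD(|\mT|^{1/2})$ with $\|u\|_\mV=\|(1+|\mT|)^{1/2}u\|$; then
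$G_z=(\mT-z)(1+|\mT|)^{-1}$. If $\mD(\mT)=\mD_1\oplus\mD_2$ with
$\mD_j\subseteq\mH_j$, then $P_j$ is bounded on $\mD(\mT)$ by the closed graph
theorem, and on $\mV$ by interpolation. So (F3) holds and $\mD_j$ is dense in
$\mV_j$.

(ii) In \cite{MM15} one has $\ft=q+v$, where $v$ is a \emph{form perturbation}
of $q$. By definition this implies that $\ft$ satisfies (F1) and that, for a
selfadjoint involution $J$ on $\mH$ and large $\alpha$, the form
$\ft+\alpha(\cdot,J\,\cdot)$ is represented by an invertible operator on $\mV$.
So (F2) holds by Proposition~\ref{prop:form}(ii).
\end{remark}

\begin{definition}
Let $N$ be a closed subspace of $\mV$ and let $Q$ be a bounded projection of
$\mV$ onto $N$. For $n\in\Z$ we denote by $\mG_n(N)$ the set of closed
subspaces $M\subseteq\mV$ such that $(1-Q)|_M$ is compact and $Q|_M:M\to N$ is
Fredholm of index $n$.
\end{definition}

If $Q'$ is another such projection, then $1-Q'=(1-Q')(1-Q)$, so $1-Q'$ and
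$Q-Q'$ are compact on $M$. Hence $\mG_n(N)$ does not depend on $Q$. It is
nonempty exactly for $-\dim N\le n\le\codim N$.

We call a bounded operator \emph{semi-Fredholm} if it has closed range and
finite-dimensional kernel. This property and the index, which lies in
$\Z\cup\{-\infty\}$, are stable under compact perturbations
\cite[Theorem IV.5.26]{Kat80}.

\begin{lemma}\label{lem:G}
Let $M\in\mG_n(N)$.
\begin{enumerate}
\item A $d$-dimensional extension of $M$ lies in $\mG_{n+d}(N)$, and a closed
subspace of codimension $d$ in $M$ lies in $\mG_{n-d}(N)$. If $C$ is compact on
$\mV$ and $\|C\|<1$, then $(1-C)M\in\mG_n(N)$.
\item If $X$ is a bounded operator from $\mV$ to a Hilbert space and $X|_N$ is
semi-Fredholm, then so is $X|_M$, and $\ind X|_M=\ind X|_N+n$.
\item There is a bounded operator $S:N\to M$ such that $y\mapsto Sy-y$ is
compact.
\item Let $N'$ be a closed complement of $N$ in $\mV$ and $M'\in\mG_l(N')$.
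Then $M+M'$ is closed and $\dim(M\cap M')-\codim(M+M')=n+l$.
\item Under {\upshape(F3)}, $\mG_n(\mV_2)$ consists of the spaces
$\{(x+Ky,y):x\in L,\ y\in Y\}$ with $L,Y,K$ as in \eqref{eq:new}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first two claims follow from the definition. For the third note that
$1-C$ is invertible, $(1-Q)(1-C)|_M$ is compact, and $Q(1-C)|_M$ is a compact
perturbation of $Q|_M$.

(ii) We have $X|_M=X|_N\,Q|_M+X(1-Q)|_M$, and the last term is compact.

(iii) Choose $S$ such that $QS-1$ has finite rank on $N$. Then
$Sy-y=(1-Q)Sy+(QS-1)y$.

(iv) Let $Q$ project along $N'$. The map $(u,u')\mapsto u+u'$ from $M\times M'$
to $\mV$ is a compact perturbation of $(u,u')\mapsto Qu+(1-Q)u'$, which is
Fredholm of index $n+l$.

(v) Take $Q=P_2$. A space of the stated form is closed, $P_1$ is compact on it,
and $P_2$ has kernel $L$ and range $Y$ there. Conversely, given $M$, put
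$L=M\cap\mV_1$ and $Y=P_2M$. Let $S_0:Y\to M$ be a bounded right inverse of
$P_2$, and extend $K=P_1S_0$ by zero on a complement of $Y$.
\end{proof}

For a subspace $M\subseteq\mV$ and $n\in\Z$ we define
\begin{equation}\label{eq:mu}
 r(M)=\sup_{u\in M^\times}\frac{\ft[u]}{\|u\|^2},\qquad
 \mu_n=\mu_n(\ft,N)=\inf_{M\in\mG_n(N)}r(M),
\end{equation}
with $r(\{0\})=-\infty$ and with the convention $\mu_n=-\infty$ for
$n<-\dim N$. By Lemma~\ref{lem:G} the sequence $(\mu_n)$ is nondecreasing, and
for $N=\mV_2$ it is given by \eqref{eq:new}. Further, let
$\gamma=\gamma(\ft,N)\in[-\infty,\infty]$ be the infimum of all $\la\in\R$ for
which there is a compact operator $K\ge0$ on $\mV$ with
\begin{equation}\label{eq:gamma}
 \ft_\la[u]\le\langle u,Ku\rangle,\qquad u\in N .
\end{equation}
The next proposition shows that the compact term in \eqref{eq:gamma} can be
absorbed by tilting $N$. This is the step which leads below the spectrum of
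$T_{22}$.

\begin{proposition}\label{prop:tilt}
$\inf_{n\in\Z}\mu_n=\gamma$.
\end{proposition}

\begin{proof}
If $\dim N<\infty$, both sides equal $-\infty$, so let $\dim N=\infty$. Suppose
that $M\in\mG_n(N)$ and $r(M)\le\la$. With $S$ from Lemma~\ref{lem:G}(iii),
$\ft_\la[y]\le\ft_\la[y]-\ft_\la[Sy]$ for $y\in N$. The right hand side is the
form of a compact selfadjoint operator on $N$. Its modulus, extended by zero,
satisfies \eqref{eq:gamma}. Hence $\gamma\le\mu_n$.

Conversely, let $\la>\gamma$. There are $\delta>0$ and a compact $K\ge0$ with
$\ft_\la[u]\le\langle u,Ku\rangle-\delta\|u\|^2$ on $N$. For $\eta>0$ let
$E_\eta$ be the spectral projection of $K$ for $[0,\eta]$. Then
$N_\eta=N\cap E_\eta\mV$ has finite codimension in $N$. Put
\[
 C=G_{\la+i}^{-1}KE_\eta,\qquad g=\|G_{\la+i}^{-1}\|.
\]
The operator $C$ is compact and $\|C\|\le g\eta$. For $u\in N_\eta$ and $w=Cu$
we have
\[
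 \ft_\la[u,w]=\langle u,Ku\rangle+i(u,w),\qquad
 \|w\|_\mV^2\le g^2\eta\,\langle u,Ku\rangle .
\]
Therefore
\begin{align*}
 \ft_\la[u-w]
 &\le-\langle u,Ku\rangle-\delta\|u\|^2+2\|u\|\,\|w\|+\|G_\la\|\,\|w\|_\mV^2\\
 &\le\bigl(-1+(\delta^{-1}+\|G_\la\|)g^2\eta\bigr)\langle u,Ku\rangle .
\end{align*}
For small $\eta$ this is nonpositive and $\|C\|<1$. Then $M=(1-C)N_\eta$ lies
in some $\mG_n(N)$ by Lemma~\ref{lem:G}(i), and $r(M)\le\la$.
\end{proof}

\section{The variational principle for $\mT$}\label{sec:var}

We fix a closed subspace $N\subseteq\mV$ and write $\mG_n=\mG_n(N)$ and
$\mu_\infty=\sup_n\mu_n$. First we compare the levels with a point $\la$ inside
and outside the essential spectrum.

\begin{lemma}\label{lem:ess}
Let $M\subseteq\mV$ be a subspace with $r(M)<\la$, where $\la\in\ess(\mT)$.
For every integer $d\ge1$ and every $\eta>0$ there is a $d$-dimensional space
$F\subseteq\mD(\mT)$ with $F\cap M=\{0\}$ and $r(M+F)\le\la+3\eta$.
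\end{lemma}

\begin{proof}
We may assume that $r(M)\le\la-5\eta$. Take any $d$-dimensional subspace $F$ of
$\mL_{(\la-\eta,\la+\eta)}(\mT)$; it meets $M$ trivially. For $w=u+f$ with
$u\in M$ and $f\in F$, the inequality $\|f\|\le\|u\|+\|w\|$ gives
\[
 \ft_\la[w]\le\eta\bigl(-5\|u\|^2+2\|u\|\|f\|+\|f\|^2\bigr)
 \le\eta\bigl(-2\|u\|^2+4\|u\|\|w\|+\|w\|^2\bigr)\le3\eta\|w\|^2 .\qedhere
\]
\end{proof}

For real $\la\notin\ess(\mT)$ let $\mV_-,\mV_0,\mV_+$ be the negative spectral
subspace, the kernel and the positive spectral subspace of the bounded
selfadjoint Fredholm operator $G_\la$. Let $\Pi:\mV\to\mV_-$ be the orthogonal
projection in $\mV$, and put $m_\la=\dim\mV_0=\dim\ker(\mT-\la)$.

\begin{proposition}\label{prop:count}
Let $\la>\gamma$ and $\la\notin\ess(\mT)$. Then $\Pi|_N$ is semi-Fredholm. Set
$p=p(\la)=-\ind\Pi|_N\in\Z\cup\{\infty\}$. There is a $\la'<\la$ such that
\[
 \mu_n\le\la'\ \ (n\le p),\qquad
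 \mu_n=\la\ \ (p<n\le p+m_\la),\qquad
 \mu_n>\la\ \ (n>p+m_\la).
\]
In the middle case the infimum in \eqref{eq:mu} is attained at a space on which
the supremum is attained.
\end{proposition}

\begin{proof}
Choose $\eps>0$ with $\sigma(G_\la)\cap(-\eps,\eps)\subseteq\{0\}$. For
$u=\Pi u+u_0+u_+\in N$, \eqref{eq:gamma} yields
$\eps\|u_+\|_\mV^2\le\|G_\la\|\|\Pi u\|_\mV^2+\|K^{1/2}u\|_\mV^2$, so
\[
 \|u\|_\mV\le c\,\bigl(\|\Pi u\|_\mV+\|u_0\|_\mV+\|K^{1/2}u\|_\mV\bigr),
 \qquad u\in N.
\]
The last two terms come from compact operators, hence $\Pi|_N$ is
semi-Fredholm. Clearly $p\ge-\dim N$. By Lemma~\ref{lem:G}(ii), $\Pi M$ is
closed and
\begin{equation}\label{eq:index}
 \ind\Pi|_M=n-p,\qquad M\in\mG_n .
\end{equation}

\emph{Lower bounds.} If $n>p$, then every $M\in\mG_n$ meets
$\ker\Pi=\mV_0+\mV_+$ in a space of dimension at least $n-p$. As
$\ft_\la\ge0$ there, $\mu_n\ge\la$. If $n>p+m_\la$, then $M$ contains some
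$u\in\mV_+^\times$. Since $\ft_\la[u]\ge\eps\|u\|^2$, we get
$\mu_n\ge\la+\eps$.

\emph{Upper bounds.} By Proposition~\ref{prop:tilt} there are $k\in\Z$ and
$M\in\mG_k$ with $r(M)<\la$, and necessarily $k\le p$. Fix $\la'\in\rho(\mT)$
with $\max\{r(M),\la-\eps\}<\la'<\la$. Then $\ft_{\la'}$ is nonpositive on $M$,
negative on $\mV_-^\times$ and positive on $(\ker\Pi)^\times$.

Suppose that $k<p$. By \eqref{eq:index} there is a $v\in\mV_-^\times$ which is
orthogonal to $\Pi M$ in $\mV$. For $u=G_{\la'}^{-1}v\ne0$ we obtain
\[
 \ft_{\la'}[w,u]=\langle w,v\rangle=0,\qquad w\in M+\ker\Pi .
\]
Taking $w=u-\Pi u$ gives
$\ft_{\la'}[u]=\ft_{\la'}[\Pi u]-\ft_{\la'}[u-\Pi u]<0$. Hence $u\notin M$, and
$M+\C u\in\mG_{k+1}$ satisfies $r(M+\C u)\le\la'$. Repeating this step with the
same $\la'$ proves $\mu_n\le\la'$ for all $n\le p$.

If $p<\infty$, the process ends with some $M\in\mG_p$ with $r(M)\le\la'$. Let
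$F\subseteq\mV_0$ have dimension $j$, where $1\le j\le m_\la$. Then
$F\cap M=\{0\}$ and $\ft_\la[u+f]=\ft_\la[u]$ for $u\in M$, $f\in F$. So
$M+F\in\mG_{p+j}$, and $r(M+F)=\la$ is attained on $F$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Assume {\upshape(F1)} and {\upshape(F2)}, and let $N$ be any closed subspace of
$\mV$. Put $\gamma=\gamma(\ft,N)$ and
$\la_e=\inf(\ess(\mT)\cap(\gamma,\infty))$.
\begin{enumerate}
\item $\lim_{n\to-\infty}\mu_n=\gamma$, and either $\mu_\infty=\gamma$ or
$\mu_\infty=\la_e$.
\item If $\mu_\infty>\gamma$, then the levels $\mu_n$ which lie in
$(\gamma,\la_e)$ are exactly the eigenvalues of $\mT$ in this interval, counted
with multiplicity. For these levels
\[
 \mu_n=\min_{M\in\mG_n(N)}\ \sup_{u\in M^\times}\frac{\ft[u]}{\|u\|^2}.
\]
\end{enumerate}
In particular, these statements hold for the levels \eqref{eq:new} of every
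selfadjoint operator with domain $\mD_1\oplus\mD_2\subseteq\mH_1\oplus\mH_2$,
with $\gamma=\gamma_2:=\gamma(\ft,\mV_2)$.
\end{theorem}

\begin{proof}
The first limit is Proposition~\ref{prop:tilt}. If $\la\in\ess(\mT)$ and
$\la>\gamma$, then some test space satisfies $r(M)<\la$, and
Lemma~\ref{lem:ess} gives $\mu_\infty\le\la$. So
$\gamma\le\mu_\infty\le\la_e$. If both inequalities were strict, we could apply
Proposition~\ref{prop:count} at $\la=\mu_\infty$. It would give
$\mu_\infty<\la$ if $p=\infty$ and $\mu_\infty>\la$ if $p<\infty$, which is
absurd. This proves (i).

If $\mu_\infty=\la_e>\gamma$, then $p(\la)$ is finite for all
$\la\in(\gamma,\la_e)$, and by Proposition~\ref{prop:count} exactly $m_\la$
levels are equal to $\la$. This proves (ii). The last assertion follows from
Remark~\ref{rem:scope}(i) and Lemma~\ref{lem:G}(v).
\end{proof}

The alternative $\mu_\infty=\gamma<\la_e$ occurs when $N$ is too small, for
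instance if $\mT$ is an involution and $N$ has infinite dimension and infinite
codimension in $\ker(\mT+1)$. The next theorem gives a condition which excludes
it, and it provides lower bounds from single test spaces.

\begin{theorem}\label{thm:dual}
Let $N'$ be a closed complement of $N$ in $\mV$. Put $\gamma'=-\gamma(-\ft,N')$
and $\mu_n'=-\mu_{1-n}(-\ft,N')$, so that
\[
 \mu'_n=\sup_{M'\in\mG_{1-n}(N')}\ \inf_{u\in M'^\times}\frac{\ft[u]}{\|u\|^2}
\]
whenever $\mG_{1-n}(N')\ne\emptyset$. Then $\mu_n'\le\mu_n$ for all $n$. If
$\gamma<\gamma'$, then $\mu_\infty=\la_e\ge\gamma'$, and $\mu_n'=\mu_n$
whenever one of these two numbers lies in $(\gamma,\gamma')$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:G}(iv), any $M\in\mG_n(N)$ and $M'\in\mG_{1-n}(N')$ intersect
nontrivially, so $\mu_n'\le\mu_n$. (If one of the two classes is empty, then
$\mu_n=\infty$ or $\mu_n'=-\infty$.) By Proposition~\ref{prop:tilt},
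$\gamma'=\sup_n\mu_n'\le\mu_\infty$. If $\gamma<\gamma'$, then
$\mu_\infty=\la_e$ by Theorem~\ref{thm:main}.

Let $\la\in(\gamma,\gamma')\cap\rho(\mT)$. Proposition~\ref{prop:count},
applied to $(\ft,N,\la)$ and to $(-\ft,N',-\la)$, yields numbers $p$ and $p'$.
They are finite because $\inf_n\mu_n'\le\gamma<\la<\mu_\infty$. It also yields
$M\in\mG_p(N)$ and $M'\in\mG_{p'}(N')$ such that $\ft_\la$ is negative on
$M^\times$ and positive on $M'^\times$. In particular $M\cap M'=\{0\}$.

Suppose that the closed space $M+M'$ is not $\mV$. As $G_\la$ is invertible,
some $u\neq0$ is $\ft_\la$-orthogonal to it, and $u$ lies neither in $M$ nor in
$M'$. If $\ft_\la[u]\le0$, then $r(M+\C u)\le\la$, which contradicts
$\mu_{p+1}>\la$. The case $\ft_\la[u]\ge0$ is excluded in the same way with
$M'$. So $p+p'=0$ by Lemma~\ref{lem:G}(iv), and
\[
 \mu_n>\la\iff n>p\iff 1-n\le p'\iff\mu_n'>\la .
\]
Such points $\la$ are dense in $(\gamma,\gamma')$, and the claim follows.
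\end{proof}

\begin{remark}
For $N=\mV_2$ and $N'=\mV_1$ we write $\gamma_1$ instead of $\gamma'$. Once
$\mV$ is given, the condition $\gamma_2<\gamma_1$ involves only the diagonal
entries, and it is insensitive to perturbations which are compact on $\mV$.

Consider for example $-i\alpha\cdot\nabla+\beta+W$ with real $W\in L^3(\R^3)$,
split into upper and lower components. The form of $W$ is compact on
$\mV=H^{1/2}(\R^3,\C^4)$ by the Sobolev and Rellich theorems. Hence (F2) holds,
$\gamma_2\le-1$ and $\gamma_1\ge1$, and \eqref{eq:new} yields every eigenvalue
in $(-1,1)$. Talman's levels are at least $-1+\operatorname{ess\,sup}W$, so
they miss the whole gap if $\operatorname{ess\,sup}W\ge2$.
\end{remark}

Next we relate the levels $\mu_n=\mu_n(\ft,\mV_2)$ to the older principles.
Besides (F3) this requires their common hypothesis:
\begin{itemize}
\item[(D)] There is a $c_2\in\R$ with $\ft[y]\le c_2\|y\|^2$ for all
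$y\in\mV_2$.
\end{itemize}
Then $\gamma_2\le\mu_0\le c_2$. In place of the Schur complement we use the
compressed resolvent $R(\la)=P_1(\mT-\la)^{-1}|_{\mH_1}$, which is bounded, so
that no question of closability arises.

\begin{proposition}\label{prop:R}
Assume {\upshape(F3)} and {\upshape(D)}, and let
$\la\in\rho(\mT)\cap(c_2,\infty)$.
\begin{enumerate}
\item $p(\la)=\#\{n\ge1:\mu_n<\la\}=\dim\mL_{(-\infty,0)}(R(\la))$. For every
integer $0\le n\le p(\la)$ there is an $n$-dimensional $F\subseteq\mD(\mT)$
with $F\cap\mV_2=\{0\}$ and $r(F+\mV_2)\le\la$.
\item If $c_1<\la$ and $\ft[x]\ge c_1\|x\|^2$ on $\mV_1$, then
\[
 p(\la)\le\dim\mL_{(c_1,\la)}(\mT)+\dim\bigl(\ker(\mT-c_1)\cap\mH_1\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The first equality follows from Proposition~\ref{prop:count} and
$\mu_0<\la$. Let $Z=G_\la^{-1}(\mV\ominus\mV_2)$, where $\ominus$ refers to the
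scalar product of $\mV$. This is the space of vectors which are
$\ft_\la$-orthogonal to $\mV_2$. Let $d$ be the supremum of the dimensions of
finite-dimensional spaces $F\subseteq Z$ on which $\ft_\la$ is negative
definite.

For such an $F$ we have $F\cap\mV_2=\{0\}$ and $r(F+\mV_2)\le\la$, so
$d\le p(\la)$. On the other hand $\Pi|_{\mV_2}$ is injective, so
$G_\la^{-1}(\mV_-\ominus\Pi\mV_2)$ is a subspace of $Z\cap\mV_-$ of dimension
$p(\la)$. Thus $d=p(\la)$.

The orthogonal complement of $\iota^*\mH_1$ in $\mV$ is $\mV_2$. Therefore
$(\mT-\la)^{-1}\mH_1=G_\la^{-1}\iota^*\mH_1$ is dense in $Z$, and $d$ is
unchanged if we admit only subspaces $F$ of $(\mT-\la)^{-1}\mH_1$. For
$f\in\mH_1$ and $u=(\mT-\la)^{-1}f$ we have $\ft_\la[u]=(f,R(\la)f)$. Both
assertions follow.

(ii) Write $R=R(\la)$, $h=(\la-c_1)^{-1}$, and decompose the vector $u$ above
as $u=Rf+y$ with $y\in\mV_2$. Since $\ft_\la[y,u]=0$,
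\[
 (f,Rf)=\ft_\la[Rf]-\ft_\la[y]\ge-h^{-1}\|Rf\|^2 .
\]
So $R^2+hR\ge0$, and $R$ has no spectrum in $(-h,0)$. Hence every
$f\in\mL_{(-\infty,0)}(R)$ satisfies $(f,((\mT-\la)^{-1}+h)f)\le0$. The
function $t\mapsto(t-\la)^{-1}+h$ is positive outside $[c_1,\la]$ and vanishes
at $c_1$. Consequently, if such an $f$ is orthogonal to
$\mL_{(c_1,\la)}(\mT)$, it belongs to $\ker(\mT-c_1)\cap\mH_1$.
\end{proof}

\begin{theorem}\label{thm:old}
Assume {\upshape(F3)} and {\upshape(D)}. Let $\mD_1$ be a subspace with
$P_1\mD(\mT)\subseteq\mD_1\subseteq\mV_1$, let $\mD_2$ be a dense subspace of
$\mV_2$, and put $\la_+(x,y)=r(\spa\{x,y\})$. Then the numbers
\[
 \ell_n=\inf_{\substack{L\subseteq\mD_1\\ \dim L=n}}\ \sup_{x\in L^\times}\
 \sup_{y\in\mD_2^\times}\la_+(x,y),\qquad n\ge1,
\]
satisfy $\max\{\ell_n,c_2\}=\max\{\mu_n,c_2\}$. The infimum is attained if
$c_2<\mu_n<\la_e$.
\end{theorem}

\begin{proof}
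The Rayleigh functional is continuous on $\mV^\times$, so the double supremum
equals $r(L+\mV_2)$. Hence $\ell_n\ge\mu_n$. Now let $\la>\max\{\mu_n,c_2\}$
belong to $\ess(\mT)\cup\rho(\mT)$, and let $\eta>0$. By Lemma~\ref{lem:ess} or
Proposition~\ref{prop:R}(i) there is an $n$-dimensional $F\subseteq\mD(\mT)$
with $F\cap\mV_2=\{0\}$ and $r(F+\mV_2)\le\la+3\eta$. The choice $L=P_1F$ shows
that $\ell_n\le\la+3\eta$. The real points of $\ess(\mT)\cup\rho(\mT)$ are
dense in $\R$, so $\ell_n\le\max\{\mu_n,c_2\}$.

If $c_2<\mu_n<\la_e$, choose $\la\in(c_2,\mu_n)$ with
$[\la,\mu_n)\subseteq\rho(\mT)$. Take $F$ of dimension $p(\la)$ from
Proposition~\ref{prop:R}(i), and enlarge it by $n-p(\la)$ independent
eigenvectors for $\mu_n$. As in the proof of Proposition~\ref{prop:count}, the
enlarged space gives a minimiser $L$.
\end{proof}

\begin{corollary}\label{cor:MM}
In the situation of Theorem~\ref{thm:old}, suppose that
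\[
 \text{{\upshape(a)}}\quad\ell_1>c_2,\qquad\text{or}\qquad
 \text{{\upshape(b)}}\quad\ft[x]>c_2\|x\|^2\ \text{ for all }x\in\mV_1^\times .
\]
Then for every $n\ge1$ the number $\ell_n$ is the $n$th Courant minimax value
of the part of $\mT$ in $\mL_{(c_2,\infty)}(\mT)$.
\end{corollary}

\begin{proof}
In case (a) we have $\mu_0\le c_2<\mu_1$ and $\ell_n=\mu_n$, so the claim is
contained in Theorem~\ref{thm:main}.

In case (b) we have $\ell_n\ge c_2$ and $\ker(\mT-c_2)\cap\mH_1=\{0\}$. If
$(c_2,\la]\subseteq\rho(\mT)$ for some $\la>c_2$, then
Proposition~\ref{prop:R}(ii) with $c_1=c_2$ gives $p(\la)=0$, and (a) holds.
Otherwise $\sigma(\mT)$ accumulates at $c_2$ from the right, and all Courant
values equal $c_2$. If some $\mu_n$ exceeded $c_2$, then by
Theorem~\ref{thm:main} the interval $(c_2,\mu_n)$ would contain at most $n-1$
spectral points. Hence $\mu_n\le c_2$ and $\ell_n=c_2$ for all $n\ge1$.
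\end{proof}

\begin{remark}\label{rem:old}
(i) Under the hypotheses of \cite[Theorem 3.6]{Win08}, solving
$(\mT-\la)(x,y)=(f,0)$ shows that $R(\la)$ is the inverse of the Schur
complement $S_1(\la)=T_{11}-\la-T_{12}(T_{22}-\la)^{-1}T_{12}^*$ for
$\la\in\rho(\mT)\cap(c_2,\infty)$. The forms of $S_1(\la)$ decrease in $\la$.
So by Proposition~\ref{prop:R}(i) those hypotheses imply $\mu_\infty>c_2$ and
\begin{equation}\label{eq:n0}
 n_0:=\min_{\la>c_2}\dim\mL_{(-\infty,0)}(S_1(\la))=\#\{n\ge1:\mu_n\le c_2\}.
\end{equation}
Thus \eqref{eq:old} is the part of Theorem~\ref{thm:main} above $c_2$.

(ii) By Remark~\ref{rem:scope}(ii), case (a) with $\mD_j=\mV_j$ is the abstract
minimax principle of \cite{MM15}, with no additional assumption. Case (b) is the
situation of \cite{GS99}, where $(1+|\mT|)^{1/2}EP_1$ is required to be
bounded, $E$ being the spectral projection of $\mT$ for $(-\infty,c_2]$. This
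requirement is superfluous under (F3). Likewise, the minimax formula for
off-diagonal form perturbations in \cite[Theorem 1.5]{See22} holds without
semiboundedness.
\end{remark}

Finally we specialise to off-diagonally dominant matrices with discrete
spectrum. We assume:
\begin{itemize}
\item[(B1)] $B=T_{12}$ is closed, densely defined and unbounded, and $BB^*$ and
$B^*B$ have compact resolvent.
\end{itemize}
Let $0\le\nu_1\le\nu_2\le\dots$ be the eigenvalues of $BB^*$ and let $B=U|B|$
be the polar decomposition. We take $\mV_1=\mD(|B^*|^{1/2})$ and
$\mV_2=\mD(|B|^{1/2})$ with their graph norms, and we put
$\fb_1[x]=\||B^*|^{1/2}x\|^2$ and $\fb_2[y]=\||B|^{1/2}y\|^2$. The diagonal
entries are subject to the following condition.
\begin{itemize}
\item[(B2)] For $j=1,2$, $\ft_{jj}$ is a symmetric form on $\mV_j$ with
\[
 c_j^-\|\cdot\|^2-\beta_j^-\fb_j\ \le\ \ft_{jj}\ \le\
 c_j^+\|\cdot\|^2+\beta_j^+\fb_j ,
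\]
where $c_j^\pm\in\R$, $\beta_j^\pm\ge0$, $\beta_1^+\beta_2^+<1$ and
$\beta_1^-\beta_2^-<1$.
\end{itemize}
Define
\[
 \ft[(x,y)]=\ft_{11}[x]+2\re\bigl(|B^*|^{1/2}x,\,U|B|^{1/2}y\bigr)+\ft_{22}[y].
\]
Let $\ft^\pm$ be the forms in which the $\ft_{jj}$ are replaced by their upper
and lower bounds, respectively. For $\sigma\ge0$ let $\Lambda^\pm(\sigma)$ be
the larger eigenvalue of
\[
 H^\pm(\sigma)=\begin{pmatrix}c_1^\pm\pm\beta_1^\pm\sigma&\sigma\\
 \sigma&c_2^\pm\pm\beta_2^\pm\sigma\end{pmatrix}.
\]

\begin{theorem}\label{thm:bounds}
Assume {\upshape(B1)} and {\upshape(B2)}. Then $\ft$ satisfies
{\upshape(F1)--(F3)} and $\mT$ has compact resolvent. Let $s\ge0$ satisfy
$\beta_1^+s^2-2s+\beta_2^+\le0$ and put $N_s=\{(-sUy,y):y\in\mV_2\}$. The
levels $\mu_n=\mu_n(\ft,N_s)$, $n\in\Z$, do not depend on $s$ and list all
eigenvalues of $\mT$ with multiplicity. If $n\ge1$ and $\nu_n>0$, then
\begin{equation}\label{eq:bounds}
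 \min_{\sigma\ge\sqrt{\nu_n}}\Lambda^-(\sigma)\ \le\ \mu_n\ \le\
 \Lambda^+(\sqrt{\nu_n}).
\end{equation}
The upper bound is attained for $\ft=\ft^+$.
\end{theorem}

\begin{proof}
Conditions (F1) and (F3) are clear, and $\iota$ is compact. For $s'\ge0$ put
$N'_{s'}=\{(x,s'U^*x):x\in\mV_1\}$. Since $U^*U$ is a projection commuting with
$|B|$, the map $(x,y)\mapsto(x-sUy,\,s'U^*x+y)$ is an automorphism of $\mV$ and
of $\mH$. So $N'_{s'}$ is a closed complement of $N_s$ for all $s,s'\ge0$. For
$v=(-sUy,y)$ and $v'=(x,s'U^*x)$, condition (B2) gives, with a constant $C$,
\begin{equation}\label{eq:slopes}
\begin{aligned}
 \ft[v]&\le(\beta_1^+s^2-2s+\beta_2^+)\,\fb_2[y]+C\|v\|^2,\\
 -\ft[v']&\le(\beta_2^-s'^2-2s'+\beta_1^-)\,\fb_1[x]+C\|v'\|^2 .
\end{aligned}
\end{equation}

By (B2) we can choose $s$ and $s'$, for the moment, such that both brackets are
negative. For $u=v+v'$ we then have
\[
 \re\ft[v'-v,u]=\ft[v']-\ft[v]\ge c\|u\|_\mV^2-C'\|u\|^2
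\]
with $c>0$, and hence $\|u\|_\mV\le C''(\|G_0u\|_\mV+\|u\|)$. So the
selfadjoint operator $G_0$ is Fredholm. Its compact perturbation $G_i$ has index
zero and is injective. This proves (F2), and the resolvent is compact by
Proposition~\ref{prop:form}. Moreover, \eqref{eq:slopes} and the density of
$\mD(\mT)$ in $\mV$ show that $\mT$ is unbounded from above and from below.

We keep this $s'$ and let $s$ be as in the statement. The form $\|\cdot\|^2$ is
compact on $\mV$, so \eqref{eq:slopes} gives $\gamma=-\infty$ and
$\gamma'=\infty$. By Theorems~\ref{thm:main} and~\ref{thm:dual} the finite
levels list all eigenvalues. These accumulate at both $\pm\infty$, so every
level is finite. It equals $\mu_n'$, which does not depend on $s$.

Let $(e_j)$ be an orthonormal basis of $\mH_1$ with $|B^*|e_j=\sigma_je_j$,
$\sigma_j=\sqrt{\nu_j}$. The spaces $\ker B^*$, $\ker B$ and the planes
$\spa\{e_j,U^*e_j\}$ with $\sigma_j>0$ decompose $\mH$, $\mV$ and $\ft^\pm$
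orthogonally. On the $j$th plane $\ft^\pm$ has the matrix $H^\pm(\sigma_j)$.

For the upper bound take $M=\spa\{e_1,\dots,e_n\}+N_s\in\mG_n(N_s)$. For $j>n$,
the component of a vector of $M$ in the $j$th plane is a multiple of $(-s,1)$.
On these components and on the two kernels, the Rayleigh functional of $\ft^+$
is at most $\max\{c_1^+,c_2^+\}=\Lambda^+(0)$. On a plane with $j\le n$ it is
at most $\Lambda^+(\sigma_j)$. The function $\Lambda^+$ is convex and minimal
at $0$, hence nondecreasing. Thus $r(M)\le\Lambda^+(\sigma_n)$.

For the lower bound note that $\Lambda^-$ is smooth on $(0,\infty)$ and tends
to $\infty$ because $\beta_1^-\beta_2^-<1$. Let $\sigma_*$ minimise it on
$[\sigma_n,\infty)$. The corresponding eigenvector of $H^-(\sigma_*)$ can be
written as $(1,s'')$ with $s''>0$. The Rayleigh quotient of $H^-(\sigma)$ at
this vector is, as a function of $\sigma$, the tangent to $\Lambda^-$ at
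$\sigma_*$. Its slope is nonnegative, and it is zero if $\sigma_*>\sigma_n$. So
it is at least $\Lambda^-(\sigma_*)$ on $[\sigma_n,\infty)$. Consequently
$\ft\ge\ft^-\ge\Lambda^-(\sigma_*)\|\cdot\|^2$ on
\[
 \{(x,s''U^*x):x\in\mV_1,\ x\perp e_1,\dots,e_{n-1}\}\in\mG_{1-n}(N'_{s''}),
\]
and Theorem~\ref{thm:dual} gives $\mu_n\ge\Lambda^-(\sigma_*)$. For $\ft=\ft^+$
the same argument with $H^+$ in place of $H^-$ gives
$\mu_n\ge\Lambda^+(\sigma_n)$.
\end{proof}

\begin{remark}
Let $T_{11}$ and $T_{22}$ be symmetric with relative bounds $\alpha_1$ and
$\alpha_2$ with respect to $B^*$ and $B$. By \cite[Theorem VI.1.38]{Kat80}
their forms have relative bounds at most $\alpha_j$ with respect to $\fb_j$. So
(B2) holds if $\alpha_1\alpha_2<1$. It holds for arbitrary $\alpha_j$ if
$T_{11}$ is bounded from below and $T_{22}$ from above, since then
$\beta_1^-=\beta_2^+=0$ is admissible. In both cases $\mT$ extends the operator
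matrix on $\mD(B^*)\oplus\mD(B)$, and it equals this matrix if the latter is
selfadjoint.

If $\beta_2^+=0$, one may take $s=0$, and the levels are those of
\eqref{eq:new}. If $\beta_1^-=\beta_2^-=0$, the lower bound in
\eqref{eq:bounds} is
$\frac12(c_1^-+c_2^-)+(\nu_n+\frac14(c_1^--c_2^-)^2)^{1/2}$. This is the lower
bound of \cite[Theorem 3.10]{Win08}, now valid below $c_2$ as well. Bounds for
$\mu_{1-n}$ follow by applying the theorem to $-\ft$ with the components
interchanged.
\end{remark}

\section{Application to the angular Dirac operator in the Kerr-Newman metric}
\label{sec:app}

Let $a,m,\omega\in\R$ and $\kappa=k+\frac12$ with $k\in\Z$. The angular
operator is $\mA=\mA_0+W$ on its maximal domain in $L^2(0,\pi)^2$, where
\[
 \mA_0=\begin{pmatrix}0&\frac{d}{d\theta}+\frac{\kappa}{\sin\theta}\\
 -\frac{d}{d\theta}+\frac{\kappa}{\sin\theta}&0\end{pmatrix},\qquad
 W=\begin{pmatrix}-am\cos\theta&a\omega\sin\theta\\
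 a\omega\sin\theta&am\cos\theta\end{pmatrix}.
\]
We use the following facts from \cite{BSW05} and \cite[Section 4]{Win08}. The
operator $\mA$ is selfadjoint, and its spectrum is discrete and simple. The
off-diagonal entries of $\mA_0$ are mutually adjoint and compactly invertible.
The eigenvalues of $\mA_0$ are
\[
 \la_n^0=\sign(n)\bigl(|\kappa|-\tfrac12+|n|\bigr),\qquad n\in\Z\setminus\{0\}.
\]
They continue analytically to eigenvalues $\la_n(\xi)$ of $\mA_0+\xi W$,
$\xi\in\R$. From now on $\la_n=\la_n(1)$.

\subsection{Characterisation of the eigenvalues and explicit bounds}

Formula \eqref{eq:old} applies with $c_2=|am|$, and its analogue for $-\mA$
covers the eigenvalues below $-|am|$. The number of the remaining eigenvalues
tends to infinity with $|am|$ if $k$ and $a\omega$ are fixed. Indeed,
$\|\mA\psi\|\le\|\mA|_{m=0}\psi\|+\frac12|am|\,\|\psi\|$ for smooth $\psi$
supported in $(\pi/3,2\pi/3)$. The new principle includes these eigenvalues.

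\begin{theorem}\label{thm:ang}
Let $\mu_n$ be the levels \eqref{eq:new} of $\mA$ on $\mV=\mD(|\mA_0|^{1/2})$.
For all values of the parameters and all $n\ge1$ we have $\la_n=\mu_n$ and
$\la_{-n}=\mu_{1-n}$.
\end{theorem}

\begin{proof}
The diagonal entries of $\mA_0+\xi W$ are bounded and $\iota$ is compact, so
$\gamma_2=-\infty$ and $\gamma_1=\infty$. By Theorems~\ref{thm:main}
and~\ref{thm:dual} the levels $\mu_n(\xi)$ list all eigenvalues. For $\xi=0$,
Theorem~\ref{thm:bounds} with all constants zero gives
$\mu_n(0)=\sqrt{\nu_n}=\la_n^0$ for $n\ge1$, and hence
$\mu_{1-n}(0)=\la^0_{-n}$. The test spaces do not depend on $\xi$, so
$|\mu_n(\xi)-\mu_n(\xi')|\le|\xi-\xi'|\,\|W\|$. As the spectrum is simple,
these continuous branches are the analytic ones.
\end{proof}

The enclosures for $\la_n$ in \cite[Theorem 4.4]{Win08} have asymptotic width
$2|am|$. We complement them by enclosures of width $O(1/|n|)$. The proof is
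independent of Section~\ref{sec:var}. It differentiates the eigenvalues with
respect to the parameters, as is done in \cite{BSW05}, where the case
$|am|=|a\omega|$ is solved exactly.

\begin{theorem}\label{thm:explicit}
Choose $\tau\in\{\pm\frac12\}$ with $\tau m\omega\ge0$. Let
$\Delta=\bigl||am|-|a\omega|\bigr|$, let $q_-\le q_+$ be the numbers $(am)^2$
and $(a\omega)^2$ in increasing order, and put
\[
 g_\pm(\xi)=(\la_n^0+\tau)^2+(2\kappa a\omega\pm\Delta)\xi+q_\pm\xi^2 .
\]
Then $g_-(1)\le(\la_n+\tau)^2\le g_+(1)$ for all $n\ne0$. If $g_->0$ on
$[0,1]$, then $\la_n+\tau$ has the sign of $n$.
\end{theorem}

\begin{proof}
Multiplying out the differential expressions gives
\[
 (\mA_0+\tau)W+W(\mA_0+\tau)=2\kappa a\omega+X,\qquad
 X=(a\omega-2\tau am)\begin{pmatrix}\cos\theta&2\tau\sin\theta\\
 2\tau\sin\theta&-\cos\theta\end{pmatrix}.
\]
In particular $W$ leaves the maximal domain invariant. We have $\|X\|=\Delta$,
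and $W^2=(am)^2\cos^2\theta+(a\omega)^2\sin^2\theta$ lies between $q_-$ and
$q_+$. If $\psi$ is a normalised eigenfunction for $\la_n(\xi)$, then
$\la_n'(\xi)=(\psi,W\psi)$, and therefore
\[
 \frac{d}{d\xi}(\la_n(\xi)+\tau)^2
 =2\kappa a\omega+(\psi,X\psi)+2\xi(\psi,W^2\psi).
\]
Integration yields $g_-(\xi)\le(\la_n(\xi)+\tau)^2\le g_+(\xi)$ on $[0,1]$. The
last claim follows by continuity, since $|\la_n^0|\ge1$.
\end{proof}

\subsection{The index shift}

Let $m_+$ be such that $\la_{m_++1}$ is the smallest eigenvalue above $|am|$.
In \cite[Propositions 4.8 and 4.9]{Win08} the identity $n_0=m_+$ is obtained
under separation conditions, which hold for example if $|am|<\frac12$. These
conditions are not needed.

\begin{corollary}
$n_0=m_+$ for all $a$, $m$, $\omega$ and $k$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ang}, $\la_{-1}=\mu_0\le|am|$, and so
$m_+=\#\{n\ge1:\mu_n\le|am|\}$. This equals $n_0$ by \eqref{eq:n0}.
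\end{proof}

\subsection{Comparison with numerical data}

Table~\ref{tab} shows the enclosures for $am=0.25$ and $a\omega=0.75$. The
numerical values are those of \cite{SFC83} as quoted in \cite{Win08}. Because
of the opposite sign convention noted there, $\la_n$ is the negative of the
tabulated value with index $-n$. For fixed parameters, much narrower
computer-assisted enclosures are available in \cite{BW15}.

\begin{table}[ht]
\centering
\begin{tabular}{rr|ccc}
\hline
$k$&$n$&\cite{Win08}&Theorem~\ref{thm:explicit}&numerical value\\
\hline
$-1$&1&$[0.250,\ 1.281]$&$[0.530,\ 1.101]$&0.67315\\
0&1&$[0.750,\ 1.851]$&$[1.100,\ 1.516]$&1.47645\\
0&2&$[1.750,\ 2.609]$&$[2.061,\ 2.340]$&2.23549\\
0&3&$[2.750,\ 3.500]$&$[3.044,\ 3.250]$&3.16265\\
0&4&$[3.750,\ 4.441]$&$[4.034,\ 4.198]$&4.12446\\
0&5&$[4.750,\ 5.404]$&$[5.028,\ 5.163]$&5.10083\\
\hline
\end{tabular}
\caption{Enclosures for $\la_n$ with $am=0.25$ and $a\omega=0.75$, rounded
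outwards.}\label{tab}
\end{table}

\begin{thebibliography}{BSW05}

\bibitem[Abb01]{Abb01}
A.~Abbondandolo. \emph{Morse Theory for Hamiltonian Systems}.
Chapman \& Hall/CRC, 2001.

\bibitem[Bog74]{Bog74}
J.~Bogn\'ar. \emph{Indefinite Inner Product Spaces}. Springer, 1974.

\bibitem[BSW05]{BSW05}
D.~Batic, H.~Schmid, and M.~Winklmeier. On the eigenvalues of the
Chandrasekhar-Page angular equation. \emph{J. Math. Phys.}, 46:012504, 2005.

\bibitem[BW15]{BW15}
L.~Boulton and M.~Winklmeier. Sharp eigenvalue enclosures for the perturbed
angular Kerr-Newman Dirac operator. 2015. arXiv:1410.5357.

\bibitem[DES00]{DES00}
J.~Dolbeault, M.~J. Esteban, and E.~S\'er\'e. On the eigenvalues of operators
with gaps. Application to Dirac operators. \emph{J. Funct. Anal.},
174:208--226, 2000. Corrigendum: see arXiv:2206.06327.

\bibitem[DES23]{DES23}
J.~Dolbeault, M.~J. Esteban, and E.~S\'er\'e. Distinguished self-adjoint
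extension and eigenvalues of operators with gaps. Application to Dirac-Coulomb
operators. \emph{J. Spectr. Theory}, 13, 2023. arXiv:2206.11679.

\bibitem[EL02]{EL02}
D.~Eschw\'e and H.~Langer. Triple variational principles for eigenvalues of
self-adjoint operators and operator functions. \emph{SIAM J. Math. Anal.}, 34,
2002.

\bibitem[GLS99]{GLS99}
M.~Griesemer, R.~T. Lewis, and H.~Siedentop. A minimax principle for
eigenvalues in spectral gaps: Dirac operators with Coulomb potentials.
\emph{Doc. Math.}, 4:275--283, 1999.

\bibitem[GS99]{GS99}
M.~Griesemer and H.~Siedentop. A minimax principle for the eigenvalues in
spectral gaps. \emph{J. London Math. Soc. (2)}, 60:490--500, 1999.

\bibitem[Kat80]{Kat80}
T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second
edition, 1980.

\bibitem[KLT04]{KLT04}
M.~Kraus, M.~Langer, and C.~Tretter. Variational principles and eigenvalue
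estimates for unbounded block operator matrices and applications.
\emph{J. Comput. Appl. Math.}, 171:311--334, 2004.

\bibitem[LLT02]{LLT02}
H.~Langer, M.~Langer, and C.~Tretter. Variational principles for eigenvalues of
block operator matrices. \emph{Indiana Univ. Math. J.}, 51:1427--1459, 2002.

\bibitem[LS16]{LS16}
M.~Langer and M.~Strauss. Triple variational principles for self-adjoint
operator functions. \emph{J. Funct. Anal.}, 270, 2016. arXiv:1309.0797.

\bibitem[McI70]{McI70}
A.~McIntosh. Hermitian bilinear forms which are not semibounded.
\emph{Bull. Amer. Math. Soc.}, 76:732--737, 1970.

\bibitem[MM15]{MM15}
S.~Morozov and D.~M\"uller. On the minimax principle for Coulomb-Dirac
operators. \emph{Math. Z.}, 280, 2015. arXiv:1401.5916.

\bibitem[See22]{See22}
A.~Seelmann. On a minimax principle in spectral gaps. \emph{Complex Anal. Oper.
Theory}, 16, 2022. Numbering as in arXiv:2008.02489.

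\bibitem[SFC83]{SFC83}
K.~G. Suffern, E.~D. Fackerell, and C.~M. Cosgrove. Eigenvalues of the
Chandrasekhar-Page angular functions. \emph{J. Math. Phys.}, 24:1350--1358,
1983.

\bibitem[SST20]{SST20}
L.~Schimmer, J.~P. Solovej, and S.~Tokus. Friedrichs extension and min-max
principle for operators with a gap. \emph{Ann. Henri Poincar\'e}, 21, 2020.
arXiv:1806.05206.

\bibitem[Tal86]{Tal86}
J.~D. Talman. Minimax principle for the Dirac equation. \emph{Phys. Rev.
Lett.}, 57:1091--1094, 1986.

\bibitem[Win08]{Win08}
M.~Winklmeier. A variational principle for block operator matrices and its
application to the angular part of the Dirac operator in curved spacetime.
2008. arXiv:0806.1866.

\end{thebibliography}

\end{document}
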